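\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newcommand{\A}{\mathbf{A}}
\newcommand{\NA}{N\!\mathbf{A}}
\newcommand{\sSets}{\mathbf{sSets}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\id}{\mathrm{id}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\newtheorem{propositiona}[theorema]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Rectification and homotopy lifting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Heuts and Moerdijk that the homotopy
colimit and rectification functors are left Quillen equivalences, inverse to each
other up to homotopy, between simplicial diagrams on a small category and
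simplicial sets over its nerve. Both equivalences come from one homotopy, which
moves a slice into a fiber. Its construction needs only a homotopy lifting
property, which homotopy colimits share with left fibrations.
\end{abstract}

\maketitle

\section{Introduction and main results}

Fix a small category $\A$. A family of spaces indexed by $\A$ can be presented as
an object of the functor category $\sSets^\A$, with its projective model
structure, or as an object of $\sSets/\NA$, with its covariant model structure.
Heuts and Moerdijk \cite{hm} compare the two presentations by means of functors
\[
\sSets^\A \xrightarrow{\ h_!\ } \sSets/\NA \xrightarrow{\ r_!\ } \sSets^\A .
\]
The first is the \emph{homotopy colimit}. An $n$-simplex of $h_!F$ is a pair
$(\alpha,x)$, with $\alpha\colon [n]\to\A$ a functor and $x\in F(\alpha(0))_n$,
and it lies over $\alpha$. Writing $g_*$ for $F(g)$, an operator
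$\theta\colon[m]\to[n]$ acts by
\begin{equation}\label{eq:action}
\theta^*(\alpha,x)=\bigl(\alpha\theta,\ \alpha(0\to\theta(0))_*\,\theta^*x\bigr).
\end{equation}
The second is the \emph{rectification}. It sends $\pi\colon X\to\NA$ to the
diagram of slices
\[
(r_!X)(b)=X/b=X\times_{\NA}N(\A/b).
\]
Thus a simplex of $X/b$ is a simplex $x$ of $X$ together with an arrow $\beta$
from the last vertex of $\pi(x)$ to $b$. These formulas show that both functors
preserve colimits. As their domains are presheaf categories, they have right
adjoints $h^*$ and $r^*$. We will not need to describe these adjoints.

Write $X_b$ for the fiber of $X$ over $b$. There is an inclusion, natural in $X$,
\[
j\colon X_b\longrightarrow X/b,\qquad x\longmapsto(x,\id_b).
\]
We prove the following three statements, the last of which contains the main
theorem of \cite{hm}.

\begin{propositiona}\label{prop:A}
The adjunction $(r_!,r^*)$ is a Quillen pair, and $r_!$ preserves all weak
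equivalences.
\end{propositiona}

\begin{propositiona}\label{prop:B}
Suppose that $X\to\NA$ is a left fibration, or that $X=h_!F$ for an arbitrary
diagram $F$. Then $j\colon X_b\to X/b$ is a simplicial homotopy equivalence for
every object $b$.
\end{propositiona}

\begin{theorema}\label{thm:C}
The adjunctions $(h_!,h^*)$ and $(r_!,r^*)$ are Quillen equivalences, and both
left adjoints preserve and reflect all weak equivalences. There is a natural map
$h_!F\to r^*F$ which is a covariant weak equivalence for fibrant $F$ and induces
an isomorphism of derived functors $\mathbf{L}h_!\cong\mathbf{R}r^*$.
\end{theorema}

The theorem also holds for the Reedy and injective model structures
(Remark~\ref{rmk:reedy}). To prove it, we apply Proposition~\ref{prop:B} three
times. For $h_!F$ it gives a weak equivalence $r_!h_!F\to F$. For $r^*F$, with
$F$ fibrant, it shows that the counit $r_!r^*F\to F$ is a weak equivalence. For
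general left fibrations it shows that $r_!$ reflects weak equivalences. The rest
is formal, including the fact that $h_!$ is left Quillen.

Several proofs of all or part of Theorem~\ref{thm:C} are known. Lurie
\cite[Section 3.2.5]{htt} obtains the equivalence $(r_!,r^*)$ from his
straightening theorem, for which see also \cite{hhr,hm2,stevenson}. The proof in
\cite{hm} compares each of $r_!h_!$ and $h_!r_!$ with the identity by a skeletal
induction, the latter through a zigzag involving a third functor. Versions for
cocartesian fibrations appear in \cite[Section 5.3]{kerodon} and \cite{sharma}.
Two arguments are closest to ours. One is the direct proof for the pair
$(r_!,r^*)$ which Pratali \cite[Theorem 4.1]{pratali} gives and credits to Heuts.
It takes as an input the theorem that covariant weak equivalences between left
fibrations are detected on fibers. The other is Stevenson's proof
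\cite[Section 2]{stevenson} of Joyal's criterion for covariant weak equivalences,
of which our Proposition~\ref{prop:reflect} is a special case. We follow it in
passing from slices to fibers. It uses the same detection theorem, together with
Joyal's theorem that right anodyne maps are stable under pullback along left
fibrations, and the dual of the latter.

Our proof assumes none of these theorems. The main simplification is that the
passage from slices to fibers requires only the lifting of one homotopy, and so
applies to $h_!F$ as it stands, although this object is not fibrant. Hence $h_!$
needs no separate homotopical analysis, and the composite $h_!r_!$ never appears.
The second simplification is Lemma~\ref{lem:contractible}, where the part of the
detection theorem that we need is derived from the simplicial model structure by
two-out-of-three.

\section{Review of the model structures}\label{sec:review}

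This section lists the results that we quote and proves one lemma about left
fibrations.

\subsection{Model categories}\label{subsec:general}
In a simplicial model category, a map $f$ between cofibrant objects is a weak
equivalence if and only if $\Map(f,Z)$ is a weak equivalence for every fibrant
$Z$ \cite[Section 9.7]{hirschhorn}. A Quillen pair $(L,R)$ is a \emph{Quillen
equivalence} if, for cofibrant $X$ and fibrant $Z$, a map $X\to RZ$ is a weak
equivalence exactly when its adjoint $LX\to Z$ is one. This holds if and only if
the derived functors are equivalences of homotopy categories
\cite[Proposition 1.3.13]{hovey}.

\subsection{The projective model structure}
Weak equivalences and fibrations in $\sSets^\A$ are defined objectwise. This is a
simplicial model category, with tensors given by objectwise products
\cite[Sections 11.6 and 11.7]{hirschhorn}. Its cofibrations, respectively trivial
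cofibrations, are generated by the maps
$K\times\A(a,-)\to\Delta^n\times\A(a,-)$ with $K$ the boundary, respectively a
horn, of $\Delta^n$. In particular, cofibrations are monomorphisms.

\subsection{The covariant model structure}\label{subsec:covariant}
By a \emph{left horn} we mean an inclusion $\Lambda^n_k\to\Delta^n$ with
$0\le k<n$. A \emph{left fibration} is a map with the right lifting property
against all left horns. For any simplicial set $B$, the covariant model structure
on $\sSets/B$ has the monomorphisms as cofibrations and the left fibrations
$X\to B$ as fibrant objects. Left horns over $B$ are trivial cofibrations, so all
covariant fibrations are left fibrations. Constructions which do not involve
rectification or straightening are in \cite[Chapter 8]{joyal} and
\cite[Sections 4.1 and 4.4]{cisinski}. The model structure is simplicial
\cite[Proposition 2.1.4.8]{htt}, the tensor of $M$ with $X\to B$ being
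$M\times X\to X\to B$. We denote its mapping spaces by $\Map_B$.

Say that a map \emph{lifts homotopies} if it has the right lifting property
against $\{0\}\times K\to\Delta^1\times K$ for every simplicial set $K$. This
property is stable under pullback. Left fibrations lift homotopies, by the usual
decomposition of a prism: $\Delta^1\times\Delta^n$ is obtained from
$\{0\}\times\Delta^n\cup\Delta^1\times\partial\Delta^n$ by successively filling
left horns $\Lambda^{n+1}_n,\dots,\Lambda^{n+1}_0$
\cite[Proposition 2.1.2.6]{htt}.

The statement of the next lemma is well known \cite[Lemma 2.1.3.4]{htt}. The
proof below is in the spirit of the cancellation arguments of Joyal and Tierney
\cite[Lemma 3.7]{jt}.

\begin{lemma}\label{lem:contractible}
A left fibration $p\colon X\to Y$ whose fibers over all vertices are contractible
is a trivial fibration.
\end{lemma}

\begin{proof}
For $K$ over $Y$, put $\Gamma(K)=\Map_Y(K,X)$. The functor $\Gamma$ sends
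pushouts to pullbacks. Since $X$ is fibrant in the simplicial model category
$\sSets/Y$, it also sends monomorphisms to Kan fibrations and left horns to
trivial fibrations. We show by induction on $n$ that, for every simplex
$\Delta^n\to Y$, the Kan fibration $\Gamma(\Delta^n)\to\Gamma(\partial\Delta^n)$
is trivial. It is then surjective on vertices, which is the required lifting
property.

For $n=0$ the claim is the hypothesis on the fibers. For $n>0$, consider
\[
\Gamma(\Delta^n)\longrightarrow\Gamma(\partial\Delta^n)
\longrightarrow\Gamma(\Lambda^n_0).
\]
The composite is a trivial fibration. As
$\partial\Delta^n=\Lambda^n_0\cup_{\partial\Delta^{n-1}}\Delta^{n-1}$, the second
map is a pullback of $\Gamma(\Delta^{n-1})\to\Gamma(\partial\Delta^{n-1})$, hence
a trivial fibration by induction. So the first map is a weak equivalence.
\end{proof}

\section{The rectification functor}

Here we prove Proposition~\ref{prop:A}. The computation behind it is the adjoint
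form of the one in \cite[Section 4]{hm}.

\begin{lemma}\label{lem:pushout}
Regard $\Delta^n$ as an object over $\NA$ through a functor
$\alpha\colon[n]\to\A$, and let $K\subset\Delta^n$ be the boundary or a left
horn. Then there is a pushout square
\[
\xymatrix{
K\times\A(\alpha(n),-)\ar[r]\ar[d] & r_!K\ar[d]\\
\Delta^n\times\A(\alpha(n),-)\ar[r] & r_!\Delta^n .
}
\]
\end{lemma}

\begin{proof}
The horizontal maps send a pair consisting of $\theta\colon[m]\to[n]$ and
$g\colon\alpha(n)\to b$ to $(\theta,\,g\circ\alpha(\theta(m)\to n))$. If $\theta$
is not a simplex of $K$, then $\theta(m)=n$ and this formula reads
$(\theta,g)\mapsto(\theta,g)$. So at each object and in each degree, the bottom
map restricts to a bijection between the complements of the vertical inclusions.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:A}]
By the lemma, $r_!$ sends boundary inclusions to cofibrations. It therefore
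preserves all cofibrations, and every $r_!X$ is cofibrant. It also sends left
horns to trivial cofibrations, so $r^*F\to\NA$ is a left fibration whenever $F$
is fibrant. The evident isomorphism $r_!(M\times X)\cong M\times r_!X$ gives
\[
\Map(r_!X,F)\cong\Map_{\NA}(X,r^*F).
\]
For fibrant $F$, the right-hand side sends covariant weak equivalences in the
variable $X$ to weak equivalences. Hence $r_!$ preserves weak equivalences, by
Section~\ref{subsec:general}.
\end{proof}

\section{Fibers and slices}

We split Proposition~\ref{prop:B} into two lemmas. The first is a directed form
of the classical argument for a Hurewicz fibration over a contractible base. Its
analogue for cofibered categories is in Quillen's \cite[Section 1]{quillen}.

\begin{lemma}\label{lem:slice}
If $X\to\NA$ lifts homotopies, then $j\colon X_b\to X/b$ is a simplicial homotopy
equivalence.
\end{lemma}

\begin{proof}
The projection $q\colon X/b\to N(\A/b)$ is a pullback of $X\to\NA$, so it lifts
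homotopies, and $j$ is the inclusion of its fiber over $\id_b$. Since $\id_b$ is
terminal in $\A/b$, there is a homotopy $c$ from the identity of $N(\A/b)$ to the
constant map at $\id_b$, which is constant on the vertex $\id_b$. Lift
$c\circ(\Delta^1\times q)$ to a homotopy
\[
H\colon\Delta^1\times X/b\longrightarrow X/b
\]
starting at the identity. It ends at a map of the form $j\rho$, with
$\rho\colon X/b\to X_b$. Since $c$ is constant on $\id_b$, the homotopy $H$
carries $\Delta^1\times X_b$ into $X_b$. This restriction is a homotopy from the
identity to $\rho j$.
\end{proof}

\begin{lemma}\label{lem:hocolim}
For every diagram $F$, the projection $h_!F\to\NA$ lifts homotopies.
\end{lemma}

\begin{proof}
Let $G\colon\Delta^1\times K\to\NA$ be a homotopy and let $u\colon K\to h_!F$
lift its restriction to $\{0\}\times K$. For an $n$-simplex $\sigma$ of $K$,
restricting $G$ along $\sigma$ gives a functor
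$G_\sigma\colon[1]\times[n]\to\A$, and $u(\sigma)=(G_\sigma(0,-),x_\sigma)$ with
$x_\sigma\in F(G_\sigma(0,0))_n$. For $t\colon[n]\to[1]$ define
\[
H(t,\sigma)=\Bigl(G(t,\sigma),\
G_\sigma\bigl((0,0)\to(t(0),0)\bigr)_*\,x_\sigma\Bigr).
\]
This covers $G$ and extends $u$. To see that it is simplicial, take
$\theta\colon[m]\to[n]$ and put $i=\theta(0)$. By \eqref{eq:action}, the second
components of $\theta^*H(t,\sigma)$ and $H(t\theta,\theta^*\sigma)$ are the
images of $\theta^*x_\sigma$ under $F\circ G_\sigma$ applied to the composites
\[
(0,0)\to(t(0),0)\to(t(i),i)
\qquad\text{and}\qquad
(0,0)\to(0,i)\to(t(i),i)
\]
respectively. These composites agree, because $[1]\times[n]$ is a poset.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:B}]
In both cases $X\to\NA$ lifts homotopies, by Section~\ref{subsec:covariant} and
Lemma~\ref{lem:hocolim}. Now apply Lemma~\ref{lem:slice}.
\end{proof}

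\begin{remark}
Even for fibrant $F$, the map $h_!F\to\NA$ need not be a left fibration. Take
$\A=[1]$ and let $F$ be the inclusion of a vertex into the nerve $J$ of the
contractible groupoid on two objects. Then $h_!F$ is $J$ with one incoming edge
attached at that vertex. This edge has no composite with the nondegenerate edge
of $J$ that follows it.
\end{remark}

\section{Proof of the theorem}

Let $\varepsilon\colon r_!r^*F\to F$ be the counit. As in \cite{hm}, define a
natural map $\tau\colon r_!h_!F\to F$ on $n$-simplices of $(h_!F)/b$ by
\[
\tau\bigl((\alpha,x),\ \beta\colon\alpha(n)\to b\bigr)
=\bigl(\beta\circ\alpha(0\to n)\bigr)_*\,x .
\]
Theorem~\ref{thm:C} will follow from two propositions. The assertion about $\tau$
in the first is an instance of the classical computation of a homotopy colimit
over a category with a terminal object \cite[Chapter XII]{bk}.

\begin{proposition}\label{prop:counit}
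The map $\tau$ is a weak equivalence for every $F$, and $\varepsilon$ is a weak
equivalence for every fibrant $F$.
\end{proposition}

\begin{proposition}\label{prop:reflect}
The functor $r_!$ reflects weak equivalences.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:counit}]
If $F$ is fibrant, then $r^*F$ is a left fibration by Proposition~\ref{prop:A}.
So by Proposition~\ref{prop:B} it is enough to see that the composites
\[
(h_!F)_b\xrightarrow{\ j\ }(h_!F)/b\xrightarrow{\ \tau\ }F(b),
\qquad
(r^*F)_b\xrightarrow{\ j\ }(r^*F)/b\xrightarrow{\ \varepsilon\ }F(b)
\]
are isomorphisms. The first sends $(\alpha,x)$, with $\alpha$ constant at $b$, to
$x$, so it is one. For the second, let $\Delta^n_b$ denote $\Delta^n$ with the
constant map to $b$. Then $r_!\Delta^n_b=\Delta^n\times\A(b,-)$, and on
$n$-simplices $\varepsilon j$ is the composite of the adjunction and Yoneda
bijections
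\[
\mathrm{Hom}_{\NA}(\Delta^n_b,r^*F)\cong
\mathrm{Hom}(\Delta^n\times\A(b,-),F)\cong F(b)_n .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:reflect}]
Let $f\colon X\to Y$ be a map over $\NA$ such that $r_!f$ is a weak equivalence.
Choose a fibrant replacement $Y\to Y'$, and factor $X\to Y'$ as a covariant weak
equivalence followed by a covariant fibration $p\colon X'\to Y'$. It suffices to
show that $p$ is a trivial fibration.

By Proposition~\ref{prop:A} and two-out-of-three, each $X'/b\to Y'/b$ is a weak
equivalence. By Proposition~\ref{prop:B}, so is each $p_b\colon X'_b\to Y'_b$.
But $p_b=\Map_{\NA}(\Delta^0_b,p)$ is also a Kan fibration, so its fibers are
contractible. Every fiber of the left fibration $p$ is a fiber of some $p_b$, and
Lemma~\ref{lem:contractible} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
By Propositions~\ref{prop:A} and~\ref{prop:reflect}, the functor $r_!$ is left
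Quillen and preserves and reflects weak equivalences. Let $F$ be fibrant. A map
$f\colon X\to r^*F$ is a weak equivalence if and only if $r_!f$ is one. By
Proposition~\ref{prop:counit}, this holds if and only if its adjoint
$\varepsilon\circ r_!f$ is one. Thus $(r_!,r^*)$ is a Quillen equivalence.

Since $\tau$ is a natural weak equivalence, $r_!h_!$ preserves and reflects weak
equivalences, and hence so does $h_!$. By its definition $h_!$ also preserves
monomorphisms, so it is left Quillen.

Finally, for fibrant $F$ the adjoint $h_!F\to r^*F$ of $\tau$ is a weak
equivalence, by the first paragraph. For arbitrary $F$, a functorial fibrant
replacement $F\to F'$ therefore gives natural weak equivalences
\[
h_!F\longrightarrow h_!F'\longrightarrow r^*F'.
\]
Hence $\mathbf{L}h_!\cong\mathbf{R}r^*$. The latter is an equivalence of homotopy
categories, so $(h_!,h^*)$ is a Quillen equivalence as well.
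\end{proof}

\begin{remark}\label{rmk:reedy}
Consider any model structure on $\sSets^\A$ with objectwise weak equivalences,
whose cofibrations are monomorphisms and include the projective cofibrations.
Examples are the injective structure and, for a generalized Reedy category $\A$,
the Reedy structure \cite{bm}. Both $h_!$ and $r_!$ still preserve cofibrations
and weak equivalences, and their derived functors are unchanged. A fibrant object
for such a structure is also projectively fibrant. So Theorem~\ref{thm:C} holds
for all these model structures.
\end{remark}

\end{document}
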